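# An elementary proof of the Lamy–Lorent–Peng rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamy, Lorent and Peng proved that a planar unit vector field whose two Jin–Kohn entropy productions vanish is locally Lipschitz outside a locally finite set of vortices. We give a short proof from first principles. The potential of one of the two entropies has all its supergradients on an astroid, and the cusps of the astroid force this potential to be monotone on horizontal lines. The theorem then follows by rotation invariance and plane geometry. We use no fractional regularity, commutator estimates, further entropies or kinetic equation, and we do not invoke the Jabin–Otto–Perthame theorem.

## 1. Introduction

We identify $\mathbb R^2$ with $\mathbb C$. We write $a\cdot b$ for the scalar product and $a\wedge b=(ia)\cdot b=a_1b_2-a_2b_1$. The Jin–Kohn entropies [JK] are

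$$
\Sigma_1(n)=\Big(n_2\big(1-n_1^2-\tfrac13n_2^2\big),\ n_1\big(1-n_2^2-\tfrac13n_1^2\big)\Big),
$$
$$
\Sigma_2(n)=\Big(-n_1\big(1-\tfrac23n_1^2\big),\ n_2\big(1-\tfrac23n_2^2\big)\Big).
$$

The vortex centred at $\zeta$ is $V_\zeta(x)=i\,\dfrac{x-\zeta}{|x-\zeta|}$.

**Theorem 1** (Lamy–Lorent–Peng [LLP1]). *Let $\Omega\subset\mathbb R^2$ be open, and let $m:\Omega\to\mathbb S^1$ be measurable with*

$$
\operatorname{div}\Sigma_1(m)=\operatorname{div}\Sigma_2(m)=0\quad\text{in }\mathcal D'(\Omega).\tag{1}
$$

*Then, after modification on a null set, $m$ is locally Lipschitz outside a locally finite set $S\subset\Omega$. For each $\zeta\in S$ there is $\alpha\in\{\pm1\}$ such that $m=\alpha V_\zeta$ on $O\setminus\{\zeta\}$ for every convex neighbourhood $O\subset\Omega$ of $\zeta$.*

It is not assumed that $\operatorname{div}m=0$. We prove the following version on convex sets. Theorem 1, together with its formulations as a differential inclusion and as a Beltrami equation, is deduced from it in Section 6.

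**Theorem 2.** *Let $U\subset\mathbb R^2$ be open and convex, and put $d(x)=\operatorname{dist}(x,\mathbb R^2\setminus U)\in(0,\infty]$. If a measurable $m:U\to\mathbb S^1$ satisfies (1) in $U$, then one of the following holds.*

*(a) $m=\alpha V_\zeta$ a.e. in $U$, for some $\zeta\in U$ and $\alpha\in\{\pm1\}$.*

*(b) $|m(x)-m(y)|\le |x-y|\big/\sqrt{d(x)d(y)}$ for a.e. $(x,y)\in U\times U$.*

### Earlier proofs

Jabin, Otto and Perthame [JOP] obtained the conclusion of Theorem 1 for divergence-free unit fields all of whose entropy productions vanish. Their proof uses a kinetic equation and traces on line segments. Another proof is contained in the work of Goldman, Merlet, Pegon and Serfaty [GMPS]. Lorent and Peng [LP] weakened the hypothesis to (1) together with $\operatorname{div}m=0$.

The original proof of Theorem 1 in [LLP1] shows that (1) implies $\operatorname{div}m=0$. It uses $B^{1/3}_{4,\infty}$ regularity, commutator estimates, harmonic entropies and the unboundedness of the Hilbert transform on $C^0$. It then applies [LP], which rests on [JOP].

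The simplest earlier proof I know is in [LLP2], where the same authors treat a large class of non-elliptic curves. It no longer needs harmonic extensions of entropies, and it has four stages:

1. prove $B^{1/3}_{4,\infty}$ regularity;
2. use commutator estimates to put the entropy productions in $L^{4/3}_{\rm loc}$;
3. show that all these productions vanish;
4. apply the theory of zero-energy states from [JOP, GMPS].

Lamy and Tione [LT] recently treated much more general curves. They prove an $\varepsilon$-regularity theorem with tools from Hamilton–Jacobi equations and conservation laws, and then also appeal to the structure of zero-energy states.

### What is new

The contribution of this note is a proof that replaces all four stages by three elementary steps.

1. The potential $u$ of $\Sigma_1(m)$ has all its supergradients on an astroid (Lemma 3).
2. Because of the cusps of the astroid, $u$ is monotone on horizontal lines (Lemma 4). Rotating, we find that $m(x)\cdot(y-x)$ and $m(y)\cdot(y-x)$ cannot have opposite signs (Corollary 5).
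3. This sign rule implies Theorem 2 (Section 5).

Step 2 is the main point and is, to my knowledge, new. The sign rule is a form of the ordering principle that [JOP] derives from the kinetic equation. Here it comes directly from the two equations (1).

Step 1 adapts the averaging over level sets that De Lellis, Otto and Westdickenberg [DOW] used for Burgers' equation; see also [ALR]. It uses the sign of the determinant as in [Š]. In Step 3, the idea of asking whether two characteristics cross inside $U$ is from [JOP], but a three-point argument removes the need for traces.

No result of these papers is used below. We need only the Poincaré lemma, basic calculus of Lipschitz functions, Lebesgue's differentiation theorem and Fubini's theorem. In particular, the argument also reproves the results of [JOP] and [LP] quoted above.

## 2. The potential

In Sections 2–5, $U$ and $m$ are as in Theorem 2. By (1), the bounded fields $i\Sigma_j(m)$ are curl-free. Since $U$ is convex, there are Lipschitz functions $u,w:U\to\mathbb R$ such that, almost everywhere,

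$$
\begin{aligned}
\nabla u&=-\tfrac32\,i\Sigma_1(m)=(m_1^3,\,-m_2^3),\\
\nabla w&=-\tfrac32\,i\Sigma_2(m)=\big(\tfrac32m_2-m_2^3,\ \tfrac32m_1-m_1^3\big).
\end{aligned}\tag{2}
$$

Thus $\nabla u$ lies a.e. on the astroid

$$
\Gamma=\{p\in\mathbb R^2:\ |p_1|^{2/3}+|p_2|^{2/3}=1\}.
$$

Put $v=u+iw$. By the triple-angle formulas, (2) is equivalent to

$$
Dv=A(m)\ \text{ a.e.},\qquad\text{where }A(n)h=\tfrac14\big(3nh+n^3\bar h\big)\text{ for }h\in\mathbb C.\tag{3}
$$

In particular $|\nabla w|\le1$. We need two more properties of (3).

**Symmetry.** If $(v,m)$ solves (3), then so does $(-v,-m)$. For every $\omega\in\mathbb S^1$, so does the rotated pair

$$
\big(\bar\omega^2\,v(\omega x),\ \bar\omega\,m(\omega x)\big),\qquad x\in\bar\omega U.\tag{4}
$$

**Positivity of the determinant** (cf. [LP]). Let $n,n'\in\mathbb S^1$ and $\delta=|n-n'|\le2$. Then $n^3-n'^3=(n-n')\,nn'\,(3-\delta^2)$. The map $h\mapsto ah+b\bar h$ has determinant $|a|^2-|b|^2$, so

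$$
\det\big(A(n)-A(n')\big)=\frac{9\delta^2-\delta^2(3-\delta^2)^2}{16}=\frac{\delta^4(6-\delta^2)}{16}\ge\frac{|n-n'|^4}{8}.\tag{5}
$$

## 3. Supergradients lie on the astroid

For a function $f$ of one or two variables, we call $p$ a *supergradient* of $f$ at an interior point $x_0$ if

$$
f(x)\le f(x_0)+p\cdot(x-x_0)+o(|x-x_0|)\quad\text{as }x\to x_0.
$$

The gradient at a point of differentiability is a supergradient. At a local maximum, $0$ is a supergradient.

**Lemma 3.** *Every supergradient of $u$, at every point of $U$, belongs to $\Gamma$.*

*Proof.* Let $p$ be a supergradient at $x_0$. We may assume $x_0=0$ and $u(0)=0$. Fix $\varepsilon>0$. For small $r>0$ we have $\overline B_r\subset U$, and the function

$$
g(x)=u(x)-p\cdot x+\varepsilon\big(\tfrac r2-|x|\big)
$$

is positive at $0$ and negative on $\partial B_r$. Moreover,

$$
|\nabla u-p-\nabla g|=\varepsilon\quad\text{a.e.}\tag{6}
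$$

The set $E=\{x\in B_r:g(x)>0\}$ is open and nonempty. Write $\langle\cdot\rangle$ for the average over $E$, and $\langle\!\langle\cdot\rangle\!\rangle$ for the average over $(x,y)\in E\times E$.

The function $\mathbf 1_Eg$ is Lipschitz, has compact support in $B_r$, and has gradient $\mathbf 1_E\nabla g$ a.e. Testing the constant fields and the bounded divergence-free field $i\nabla w$ against it gives

$$
\langle\nabla g\rangle=0,\qquad\langle\nabla g\wedge\nabla w\rangle=0.\tag{7}
$$

Expanding the product, we obtain

$$
\big\langle\!\big\langle(\nabla g(x)-\nabla g(y))\wedge(\nabla w(x)-\nabla w(y))\big\rangle\!\big\rangle=0.
$$

Replace $g$ by $u$ in this expression. The integrand becomes $\det(Dv(x)-Dv(y))$. By (6) and $|\nabla w|\le1$, it changes by at most $4\varepsilon$. Hence (5) gives

$$
\big\langle\!\big\langle|m(x)-m(y)|^4\big\rangle\!\big\rangle\le32\,\varepsilon.
$$

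By (6) and (7), $|\langle\nabla u\rangle-p|\le\varepsilon$. By (2), $\nabla u\in\Gamma$ and $|\nabla u(x)-\nabla u(y)|\le3|m(x)-m(y)|$ a.e. Therefore, using Hölder's inequality,

$$
\operatorname{dist}(p,\Gamma)\le\big\langle|\nabla u-p|\big\rangle
\le\varepsilon+\big\langle\!\big\langle|\nabla u(x)-\nabla u(y)|\big\rangle\!\big\rangle
\le\varepsilon+3(32\,\varepsilon)^{1/4}.
$$

Let $\varepsilon\to0$. Since $\Gamma$ is closed, $p\in\Gamma$. ∎

## 4. The cusps force monotonicity

Starting from a cusp $(0,\pm1)$ of $\Gamma$, a horizontal displacement $\lambda^3$ along $\Gamma$ produces a much larger vertical displacement, of order $\lambda^2$. The next proof exploits this mismatch. We write points of the plane as $(s,t)$.

**Lemma 4.** *The function $u$ is monotone on the intersection of $U$ with each horizontal line.*

*Proof.* Suppose this fails on some line, which we may take to be $\{t=0\}$. Then there are $a<c<b$ such that $u(c,0)$ is strictly above both $u(a,0)$ and $u(b,0)$, or strictly below both. Replacing $(v,m)$ by $(-v,-m)$ if necessary, we assume it is above.

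By continuity, we can fix $r\in(0,1)$ such that $[a,b]\times[-r,r]\subset U$ and such that, for all $|t|\le r$ and $0\le\lambda\le r$, the maximum

$$
M_\lambda(t)=\max_{a\le s\le b}\big(u(s,t)-\lambda^3s\big)
$$

is attained in the open interval $(a,b)$. Each $M_\lambda$ is Lipschitz, and

$$
\lambda^3a\le M_0-M_\lambda\le\lambda^3b.\tag{8}
$$

Let $q$ be a supergradient of $M_\lambda$ at $t_0\in(-r,r)$, and let $s_0\in(a,b)$ attain the maximum $M_\lambda(t_0)$. For $(s,t)$ near $(s_0,t_0)$,

$$
u(s,t)-\lambda^3s\le M_\lambda(t)\le u(s_0,t_0)-\lambda^3s_0+q(t-t_0)+o(|t-t_0|).
$$

So $(\lambda^3,q)$ is a supergradient of $u$ at $(s_0,t_0)$, and Lemma 3 gives $|q|=(1-\lambda^2)^{3/2}$. This has two consequences.

First, almost everywhere in $(-r,r)$,

$$
|M_0'|=1\qquad\text{and}\qquad|M_\lambda'|\le1-\lambda^2.\tag{9}
$$

Second, $0$ is never a supergradient of $M_0$, so $M_0$ has no local maximum in $(-r,r)$. Hence $M_0$ is monotone on each side of a point where it attains its minimum over $[-r,r]$. In particular, it is monotone on some interval $[t_1,t_2]\subset[-r,r]$ of length $r$.

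Now (8) and (9) give, for $0<\lambda\le r$,

$$
\begin{aligned}
r=|M_0(t_2)-M_0(t_1)|&\le|M_\lambda(t_2)-M_\lambda(t_1)|+\lambda^3(b-a)\\
&\le(1-\lambda^2)\,r+\lambda^3(b-a).
\end{aligned}
$$

Thus $r\le\lambda(b-a)$, which is false for small $\lambda$. ∎

Let $L\subset U$ be the set of Lebesgue points of $m$. It has full measure in $U$.

**Corollary 5** (sign rule). *For all $x,y\in L$,*

$$
\big(m(x)\cdot(y-x)\big)\,\big(m(y)\cdot(y-x)\big)\ge0.\tag{10}
$$

*Proof.* By the symmetry (4), we may assume that $y-x$ is horizontal. If (10) fails, then $m_1(x)>0>m_1(y)$, after exchanging $x$ and $y$ if necessary.

Recall that $\partial_1u=m_1^3$ a.e. Since $x$ and $y$ are Lebesgue points, for small $\rho$ each of the inequalities

$$
\partial_1u(x+h)>0,\qquad\partial_1u(y+h)<0
$$

holds, with a classical derivative, for a set of $h\in B_\rho$ of measure greater than $\frac12|B_\rho|$. Some $h$ therefore satisfies both. The points $x+h$ and $y+h$ lie on the same horizontal line, which contradicts Lemma 4. ∎

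## 5. Proof of Theorem 2

This section uses only the sign rule. For $x\in L$, define an affine function and a line through $x$ by

$$
f_x(z)=m(x)\cdot(z-x),\qquad\ell_x=\{f_x=0\}.
$$

We begin with an observation. Suppose that $\ell_x$ and $\ell_y$ pass through a point $\zeta$, and that $X=x-\zeta$ and $Y=y-\zeta$ are linearly independent. Then $m(x)=\alpha V_\zeta(x)$ and $m(y)=\beta V_\zeta(y)$ for some signs $\alpha,\beta$. The left side of (10) equals $\alpha\beta\,(X\wedge Y)^2/(|X||Y|)$, so $\alpha=\beta$. That is,

$$
m(x)=\alpha V_\zeta(x)\quad\text{and}\quad m(y)=\alpha V_\zeta(y)\quad\text{with the same sign }\alpha.\tag{11}
$$

Call a pair $(x,y)\in L\times L$ *generic* if $y\notin\ell_x$ and $x\notin\ell_y$. Lines are null sets, so by Fubini's theorem almost every pair is generic. For a generic pair there are two possibilities:

- The lines $\ell_x,\ell_y$ are parallel. Then $m(y)=\pm m(x)$, and (10) forces $m(y)=m(x)$.
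- The lines cross at a single point $\zeta\ne x,y$. Then $X$ and $Y$ are independent, and (11) holds.

**Case 1: no generic pair of lines crosses in $U$.** Let $(x,y)$ be generic. If the lines are parallel, the inequality in (b) is trivial. Otherwise they cross at some $\zeta\notin U$, so $|X|\ge d(x)$ and $|Y|\ge d(y)$. By (11),

$$
|x-y|^2=(|X|-|Y|)^2+|X||Y|\,\Big|\frac X{|X|}-\frac Y{|Y|}\Big|^2\ge d(x)\,d(y)\,|m(x)-m(y)|^2.
$$

This proves (b).

**Case 2: the lines of some generic pair $(x,y)$ cross at a point of $U$.** Take that point as the origin. Then $x,y$ form a basis of $\mathbb R^2$, with $\ell_x=\mathbb Rx$ and $\ell_y=\mathbb Ry$. The functions $f_x,f_y$ are independent linear forms.

Let $z\in L\setminus(\ell_x\cup\ell_y)$. We claim that $\ell_z$ also passes through $0$. Suppose not, so that $c:=f_z(0)\ne0$. Since $z\notin\mathbb Rx\cup\mathbb Ry$, there are nonzero real numbers $a,b$ with

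$$
ax+by+cz=0.\tag{12}
$$

The set $\{af_x>0,\ bf_y>0\}$ is a nonempty open sector with vertex $0\in U$. Also $cf_z>0$ near $0$. Since $L$ is dense in $U$, we can choose $\eta_k\in L$ with $\eta_k\to0$ and

$$
af_x(\eta_k)>0,\qquad bf_y(\eta_k)>0,\qquad cf_z(\eta_k)>0.
$$

Passing to a subsequence, we may assume $m(\eta_k)\to n\in\mathbb S^1$.

The sign rule for the pair $(x,\eta_k)$ gives $a\,m(\eta_k)\cdot(\eta_k-x)\ge0$. The same holds with $(b,y)$ or $(c,z)$ in place of $(a,x)$. In the limit,

$$
a\,n\cdot x\le0,\qquad b\,n\cdot y\le0,\qquad c\,n\cdot z\le0.
$$

By (12) these three numbers sum to zero, so all three vanish. Then the unit vector $n$ is orthogonal to the basis $x,y$, which is impossible. This proves the claim.

Let $\alpha$ be the sign with $m(x)=\alpha V_0(x)$. Applying (11) to the pair $(x,z)$ gives $m(z)=\alpha V_0(z)$ for every $z\in L\setminus(\ell_x\cup\ell_y)$. This proves (a). ∎

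## 6. Theorem 1 and its equivalent forms

*Proof of Theorem 1.* Let $S$ be the set of points of $\Omega$ having no neighbourhood in which $m$ agrees a.e. with a Lipschitz map. On the open set $\Omega\setminus S$, the local representatives patch together to a locally Lipschitz representative of $m$. We use this representative.

Apply Theorem 2 to any open convex $U\subset\Omega$. In case (a), $S\cap U$ consists exactly of the centre of the vortex. In case (b), averaging over $B_\rho(x)\times B_\rho(y)$ and letting $\rho\to0$ extends the inequality to all pairs of Lebesgue points, so $S\cap U=\emptyset$.

Every compact segment in $\Omega$ has an open convex neighbourhood in $\Omega$. Hence every convex subset of $\Omega$ contains at most one point of $S$. In particular, $S$ is locally finite.

Now let $\zeta\in S$, and let $O\subset\Omega$ be a convex neighbourhood of $\zeta$. The interior of $O$ must be in case (a) with centre $\zeta$, so $m=\alpha V_\zeta$ a.e. there. The interior is dense in $O$, and both sides are continuous on $O\setminus\{\zeta\}$. The equality therefore holds on all of $O\setminus\{\zeta\}$. The sign $\alpha$ does not depend on $O$, because any two neighbourhoods of $\zeta$ contain a common disc. ∎

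Let $K\subset\mathbb R^{2\times2}$ be the set of matrices with rows $i\Sigma_1(n)$ and $i\Sigma_2(n)$, where $n\in\mathbb S^1$. The other two formulations in [LLP1] follow at once.

**Corollary 6.** *Let $\Omega$ be open, and let $F:\Omega\to\mathbb R^2=\mathbb C$ be locally Lipschitz. Assume that $DF\in K$ a.e. or, equivalently, that*

$$
F_{\bar z}=\tfrac43(F_z)^3,\qquad|F_z|=\tfrac12\quad\text{a.e.}
$$

*Then $DF$ is locally Lipschitz outside a locally finite set $S$, and every convex subset of $\Omega$ contains at most one point of $S$. For each $\zeta\in S$ there is $\alpha\in\{\pm1\}$ such that*

$$
(\partial_1F_1+\partial_2F_2,\ \partial_1F_2-\partial_2F_1)=\alpha V_\zeta\quad\text{on }O\setminus\{\zeta\}
$$

*for every convex neighbourhood $O\subset\Omega$ of $\zeta$.*

*Proof.* By (2) and (3), $K=\{-\frac23A(n):n\in\mathbb S^1\}$. So both hypotheses say that $m:=-2F_z$ has unit length and $DF=-\frac23A(m)$ a.e. The rows $i\Sigma_j(m)$ of $DF$ are curl-free, so (1) holds and Theorem 1 applies. Thus $DF$ agrees a.e. with a locally Lipschitz map on $\Omega\setminus S$, and $F$ is $C^1$ there with that derivative. Finally, the vector in the last display is $2F_z=-m$. ∎
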